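\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\ytableausetup{centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\tG}{\widetilde G}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title[$K$-theoretic Littlewood-Richardson rules]{$K$-theoretic Littlewood-Richardson rules by antisymmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $K$-theoretic Littlewood-Richardson rules that count increasing tableaux inserting to a unique rectification target. The product rule and the coproduct rule both follow from one identity in the algebra of the $K$-Knuth monoid, which we prove by antisymmetrization.
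\end{abstract}

\maketitle

\section{Introduction}

\subsection{Increasing tableaux and $K$-Knuth equivalence}

In \cite{TY1}, Thomas and Yong expressed the structure constants of the $K$-theory of Grassmannians as numbers of increasing tableaux. Their rule was extended by Buch and Samuel \cite{BS} and recast in terms of Hecke insertion by Patrias and Pylyavskyy \cite{PP}. We begin with the definitions needed to state it.

Words have positive integers as letters, and an \emph{increasing word} is one whose letters strictly increase. Diagrams are drawn with row $1$ on top. An \emph{increasing tableau} of shape $\nu/\lambda$ has a letter in every box, with strict increase along rows and down columns. Its shape is \emph{straight} if $\lambda=\emptyset$. Concatenating the rows of a tableau $R$, lowest row first, gives its \emph{reading word} $\row(R)$.

The \emph{$K$-Knuth equivalence} of \cite{BS} is the congruence $\equiv$ on words generated by
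\[
aa\equiv a,\qquad aca\equiv cac,\qquad bca\equiv bac,\qquad acb\equiv cab\qquad(a<b<c),
\]
where the first relation is imposed for all $a$ and the second for all $a<c$. Equivalent words use the same set of letters. An increasing tableau $T$ of straight shape is a \emph{unique rectification target}, or URT, if no other increasing tableau of straight shape has a reading word equivalent to $\row(T)$. For example, the class of $12$ consists of the words $1\cdots12\cdots2$, so the one-row tableau $12$ is a URT.

\subsection{The product rule and the coproduct rule}

A \emph{set-valued tableau} has a finite nonempty set of positive integers in every box, with $\max B\le\min B'$ when $B'$ is directly right of $B$, and $\max B<\min B'$ when $B'$ is directly below $B$. Following Buch \cite{B}, the \emph{stable Grothendieck polynomial} is
\[
G_\lambda=\sum_U(-1)^{|U|-|\lambda|}x^U .
\]
Here $U$ runs over set-valued tableaux of shape $\lambda$, the monomial $x^U$ has a factor $x_i$ for each occurrence of $i$, and $|U|$ is its degree. The coproduct is $\Delta(G_\nu)=G_\nu(x_1,x_2,\ldots,y_1,y_2,\ldots)$. The lowest degree part of $G_\lambda$ is the Schur function $s_\lambda$, so expansions in the $G_\lambda$, or in the $G_\lambda\otimes G_\mu$, are unique.

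Write $P(w)$ for the Hecke insertion tableau of a word $w$, recalled in Section~\ref{sec:hecke}. Write $\lambda\oplus\mu$ for the skew shape with $\lambda$ southwest of $\mu$, the two meeting at a corner. We prove the two main theorems of \cite{PP}.

\begin{theorem*}[Theorem \ref{thm:LR}]
For any partition $\lambda$ and any URT $T$ of shape $\mu$,
\[
G_\lambda G_\mu=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}c_{\lambda,\mu}^\nu G_\nu,
\]
where $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $P(\row(R))=T$.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:dualLR}]
For any URT $T$ of shape $\nu$,
\[
\Delta(G_\nu)=\sum_{\lambda,\mu}(-1)^{|\nu|-|\lambda|-|\mu|}d_{\lambda,\mu}^\nu\,G_\lambda\otimes G_\mu,
\]
where $d_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\lambda\oplus\mu$ with $P(\row(R))=T$.
\end{theorem*}

The proofs of the product rule in \cite{TY1,BS} develop $K$-theoretic jeu de taquin and reach the structure constants through Lenart's Pieri rule \cite{L}. A jeu de taquin rule for the coproduct is proved in \cite{TY2}. The proof in \cite{PP} passes through a bialgebra of words and quasisymmetric functions. It relies on the bijectivity and the descent property of Hecke insertion from \cite{BKSTY}, and on results of \cite{BS} about jeu de taquin.

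\subsection{One identity for both rules}

None of these tools is used below. Let $\tG_\lambda=\sum_Ux^U$ be $G_\lambda$ without its signs. In the algebra of the $K$-Knuth monoid, let $u_w$ be the class of a word $w$, put $A(x)=(1+xu_1)\cdots(1+xu_n)$, and let $S_{\nu/\lambda}$ be the sum of $u_{\row(R)}$ over increasing tableaux $R$ of shape $\nu/\lambda$ with entries at most $n$. We show that
\begin{equation}\label{eq:intro}
\tG_\lambda(x_1,\ldots,x_m)\,A(x_m)\cdots A(x_1)=\sum_\nu\tG_\nu(x_1,\ldots,x_m)\,S_{\nu/\lambda}.
\end{equation}
Both rules follow by taking the coefficient of $u_{\row(T)}$.

To prove \eqref{eq:intro}, we write $\tG_\lambda$ as a ratio of alternants and expand the left side over all ways of attaching increasing rows to $\lambda$. The terms that are not tableaux cancel. The alternant for $\tG_\lambda$ differs from the one for $s_\lambda$ by a factor $1+x_{i+1}$ in row $i+1$ relative to row $i$, and the relation $aa\equiv a$ absorbs exactly this factor:
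\[
(1+x)\,u_a=u_a(1+xu_a).
\]

\begin{remark}
Let us say what is borrowed. Cancelling terms of an alternant at a first violation is the method of Gasharov \cite{Ga} and Stembridge \cite{St} for the classical rule. The closest $K$-theoretic argument is that of Ikeda and Shimazaki \cite{IS}, who prove Buch's set-valued rule from the same alternant by Bender-Knuth-type involutions. The product $A(x_m)\cdots A(x_1)$ and the extraction of coefficients from it come from Fomin and Greene \cite{FG}; see also \cite{BF1}. The images of \eqref{eq:intro} in the Hecke monoid correspond to formulas of \cite{BKSTY} (for $\lambda=\emptyset$) and \cite{BS}. The auxiliary statements in Sections \ref{sec:monoid}, \ref{sec:algebra} and \ref{sec:alt} are known, and we prove them so that the argument is complete. Our contribution is the direct proof of \eqref{eq:intro}.
\end{remark}

\subsection{Plan of the paper}

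In Section \ref{sec:monoid}, we record how letters move past rows and deduce that Hecke insertion preserves the $K$-Knuth class. This is the only place where insertion is examined, and it serves only to translate the condition $P(\row(R))=T$ into $\row(R)\equiv\row(T)$. In Section \ref{sec:algebra}, we show that $A(x)$ and $A(y)$ commute. In Section \ref{sec:sym}, we prove the alternant formula and then \eqref{eq:intro}. In Section \ref{sec:LR}, we read off the two rules.

\section{The $K$-Knuth monoid and Hecke insertion}\label{sec:monoid}

\subsection{Moving letters past rows}

Let $a,b,c$ be letters and let $v,z$ be words. Repeated use of the third and of the fourth defining relation gives, respectively,
\begin{align}
bza&\equiv baz&&\text{if $a<b$ and $bz$ is increasing},\label{eq:left}\\
vcb&\equiv cvb&&\text{if $vbc$ is increasing}.\label{eq:right}
\end{align}

\begin{lemma}\label{lem:pass}
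Suppose that $pz$ is an increasing word, that $p$ ends with the letters $p_1\cdots p_l$, and that $q=q_1\cdots q_l$ satisfies $q_j<p_j$ for all $j$. Then $pzq\equiv pqz$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:left} to $q_1,\ldots,q_l$ in turn gives $p_1\cdots p_l\,z\,q\equiv p_1q_1\cdots p_lq_l\,z$. The same statement with $z$ empty gives $p_1q_1\cdots p_lq_l\equiv p_1\cdots p_l\,q$.
\end{proof}

\begin{lemma}\label{lem:bump}
Let $r$ be an increasing word with a letter greater than $x$, and let $y$ be the least such letter. Put $r'=r$ if $x$ occurs in $r$, and otherwise let $r'$ be $r$ with $y$ replaced by $x$. Then $rx\equiv yr'$.
\end{lemma}

\begin{proof}
Write $r=vyz$, so that $rx\equiv vyxz$ by \eqref{eq:left}. If $x$ does not occur in $r$, then $vyx\equiv yvx$ by \eqref{eq:right}. If it does, then $v=v'x$, and $v'xyx\equiv v'yxy\equiv yv'xy$ by \eqref{eq:right}.
\end{proof}

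\subsection{Hecke insertion}\label{sec:hecke}

Hecke insertion \cite{BKSTY} of a letter into an increasing tableau of straight shape starts in the top row. When a letter $x$ enters a row $r$, possibly empty, one of two things happens.
\begin{itemize}
\item If $r$ has no letter greater than $x$, then $x$ is appended to $r$ provided that this gives an increasing tableau. In either case the insertion stops.
\item Otherwise, let $y$ be the least letter of $r$ greater than $x$. Then $x$ replaces $y$ provided that this gives an increasing tableau. In either case $y$ enters the next row.
\end{itemize}
Inserting the letters of $w$ from left to right into the empty tableau produces $P(w)$.

\begin{example}
In the insertion
\[
\begin{ytableau}1&2&4\\2&3&5\end{ytableau}\ \longleftarrow\ 2\quad=\quad
\begin{ytableau}1&2&4\\2&3&5\\5\end{ytableau}
\]
the top row is unchanged because it already contains $2$. The letter $4$ then enters the second row, where it is blocked by the $4$ in the row above.
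\end{example}

The next fact is derived in \cite{PP} from \cite[Theorem 6.2]{BS}; see also \cite{GMP}. Here is a direct check.

\begin{lemma}\label{lem:hecke}
Every word $w$ satisfies $w\equiv\row(P(w))$.
\end{lemma}

\begin{proof}
During an insertion, write the moving letter in the reading word just after the row it is about to enter. We show that no step changes the class of this word. Suppose that $x$ enters the row $r$ and turns it into $r^+$. Let $y$ be the letter passed down, or the empty word if the insertion stops. Let $s$ be the current row above $r$, or the empty word if $r$ is the top row. We need
\begin{equation}\label{eq:step}
rxs\equiv yr^+s.
\end{equation}
If $x$ is placed in $r$ or already occurs in $r$, then $rx\equiv yr^+$. This is Lemma \ref{lem:bump} when $y$ is a letter, and is immediate when $y$ is empty.

Otherwise $r^+=r$, and $x$ is blocked by the row above. That is, if $x$ would have gone to column $j$, then $s$ has no letter less than $x$ in column $j$. Now $x$ was passed down from some column $k$ of $s$. Since columns increase, $j\le k$. The first $k-1$ letters of $s$ are less than $x$, so $j=k$, and $s$ still has $x$ in column $j$.

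If $j=1$, then $xs\equiv s$ and $r\equiv yr$, which gives \eqref{eq:step}. If $j>1$, let $a$ and $b$ be the letters of $s$ and $r$ in column $j-1$, so that $a<b<x$. Let $\tilde s$ be $s$ with $a$ replaced by $b$. Lemma \ref{lem:bump} gives $sa\equiv xs$ and $\tilde sa\equiv bs$, and hence
\[
bxs\equiv bsa\equiv\tilde saa\equiv\tilde sa\equiv bs.
\]
If $y$ is empty, then $r$ ends with $b$ and we are done. If not, Lemma \ref{lem:bump} gives $rb\equiv yr$ and $rx\equiv yr'\equiv yyr'\equiv yrx$. Therefore $rxs\equiv yrxs\equiv rbxs\equiv rbs\equiv yrs$.
\end{proof}

Since $P(w)$ is an increasing tableau of straight shape, we obtain the following.

\begin{corollary}\label{cor:urt}
If $T$ is a URT, then $P(w)=T$ if and only if $w\equiv\row(T)$.
\end{corollary}

\section{The $K$-Knuth algebra}\label{sec:algebra}

Fix $n$. Let $\KK$ be the ring whose $\mathbb Z$-basis is the set of $K$-Knuth classes of words in $1,\ldots,n$, with multiplication given by concatenation. As above, $u_w$ is the class of $w$. From now on $x,y,t,x_i,y_i$ are variables that commute with each other and with $\KK$. For an interval $I$ of letters, set
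\[
A_I(x)=\prod_{a\in I}(1+xu_a)=\sum_r x^{|r|}u_r .
\]
The factors are in increasing order of $a$, and $r$ runs over the increasing words with letters in $I$. We abbreviate $A=A_{[1,n]}$.

Up to reversing the alphabet, the following is a case of \cite[Lemma 3.1]{FG}. The use of inverses to remove both ends of the interval is in the spirit of \cite{BF2}.

\begin{lemma}\label{lem:commute}
The product $A_I(x)A_I(y)$ is symmetric in $x$ and $y$.
\end{lemma}

\begin{proof}
We induct on $|I|$, the case $|I|\le1$ being clear. Let $I=[a,c]$ with $a<c$, and put $L=A_{[a,c-1]}$, $M=A_{[a+1,c-1]}$ and $N=A_{[a+1,c]}$. For $\delta=u_cu_a-u_au_c$, the defining relations give
\[
u_b\delta=\delta u_b=0\quad(a<b<c),\qquad u_a\delta=\delta u_c .
\]
We have
\begin{align*}
A_I(x)A_I(y)&=L(x)(1+xu_c)(1+yu_a)N(y)\\
&=L(x)(1+yu_a)(1+xu_c)N(y)+xy\,L(x)\,\delta\,N(y).
\end{align*}
In $\KK[[x,y]]$ we have $1+yu_a=L(y)M(y)^{-1}$ and $1+xu_c=M(x)^{-1}N(x)$. So the first summand equals
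\[
\bigl(L(x)L(y)\bigr)\bigl(M(x)M(y)\bigr)^{-1}\bigl(N(x)N(y)\bigr),
\]
which is symmetric by induction. Since $M(x)\delta M(y)=\delta$, the second summand equals
\[
xy(1+xu_a)\,\delta\,(1+yu_c)=xy\bigl(\delta+(x+y)u_a\delta+xy\,u_a\delta u_c\bigr),
\]
which is symmetric as well.
\end{proof}

In particular, $\Omega(x_1,\ldots,x_m)=A(x_m)\cdots A(x_1)$ is symmetric in $x_1,\ldots,x_m$.

\section{Grothendieck polynomials and alternants}\label{sec:sym}

Fix $m\ge1$. In this section partitions have at most $m$ rows, and $\tG_\lambda$ stands for $\tG_\lambda(x_1,\ldots,x_m)$. For $f\in\KK[x_1,\ldots,x_m]$, let $\Alt(f)=\sum_\sigma\sgn(\sigma)\,\sigma(f)$, summed over all permutations $\sigma$ of the variables. Symmetric factors can be taken out of $\Alt$, and $\Alt(f)=0$ if $f$ is symmetric in two of the variables. Put
\[
\rho=\prod_{i=1}^mx_i^{m-i}(1+x_i)^{i-1},\qquad V=\prod_{i<j}(x_i-x_j),\qquad x^\lambda=\prod_{i=1}^mx_i^{\lambda_i}.
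\]

\subsection{The alternant formula}\label{sec:alt}

The following formula can be found in \cite{IN}.

\begin{lemma}\label{lem:alt}
We have $\Alt(x^\lambda\rho)=V\tG_\lambda$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=1$ being clear. Write $t=x_m$, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. Erasing the letter $m$ from a set-valued tableau of shape $\lambda$ leaves one of some shape $\mu=(\mu_1,\ldots,\mu_{m-1})$ with $\lambda_{j+1}\le\mu_j\le\lambda_j$. To restore the letter $m$, we must put it in every box of $\lambda/\mu$. We may also put it in the last box of row $j$ of $\mu$, exactly when $\mu_j>\lambda_{j+1}$. Thus
\begin{equation}\label{eq:branch}
\tG_\lambda=\sum_\mu t^{|\lambda|-|\mu|}\prod_{j<m}(1+t)^{\chi(\mu_j>\lambda_{j+1})}\;\tG_\mu(x_1,\ldots,x_{m-1}).
\end{equation}

On the other side, $\Alt(x^\lambda\rho)=\det\bigl(x_i^{\lambda_j+m-j}(1+x_i)^{j-1}\bigr)_{i,j}$. For $j=1,\ldots,m-1$ in turn, subtract $t^{d+1}/(1+t)$ times column $j+1$ from column $j$, where $d=\lambda_j-\lambda_{j+1}$. Because
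\[
(1+t)x^{d+1}-(1+x)t^{d+1}=(x-t)\Bigl(t^d+(1+t)\sum_{e=1}^dx^et^{d-e}\Bigr),
\]
the entry in position $(i,j)$ becomes
\[
\frac{x_i-t}{1+t}\sum_{\mu_j=\lambda_{j+1}}^{\lambda_j}t^{\lambda_j-\mu_j}(1+t)^{\chi(\mu_j>\lambda_{j+1})}\,x_i^{\mu_j+m-1-j}(1+x_i)^{j-1}.
\]
The last row is now $(0,\ldots,0,t^{\lambda_m}(1+t)^{m-1})$. Expand along this row and use linearity in the columns. By induction, the result is $V$ times the right side of \eqref{eq:branch}.
\end{proof}

\subsection{The main identity}

Recall that $S_{\nu/\lambda}\in\KK$ is the sum of $u_{\row(R)}$ over increasing tableaux $R$ of shape $\nu/\lambda$ with entries at most $n$. It is zero unless $\nu\supseteq\lambda$. We write $S_\nu=S_{\nu/\emptyset}$.

\begin{theorem}\label{thm:main}
We have $\tG_\lambda\,\Omega(x_1,\ldots,x_m)=\sum_\nu\tG_\nu\,S_{\nu/\lambda}$.
\end{theorem}

\begin{proof}
An \emph{array} is a sequence $F=(F_1,\ldots,F_m)$ of increasing words in $1,\ldots,n$. We draw $F_i$ in row $i$, immediately to the right of $\lambda$, and put $\nu(F)_i=\lambda_i+|F_i|$. Since $\Omega$ is symmetric, Lemma \ref{lem:alt} gives
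\begin{equation}\label{eq:expand}
V\tG_\lambda\,\Omega=\Alt(x^\lambda\rho\,\Omega)=\Alt\Bigl(\sum_Fx^{\nu(F)}\rho\;u_{F_m\cdots F_1}\Bigr).
\end{equation}
Call $(a,i)$ a \emph{violation} of $F$ if the letter $a$ occurs in row $i+1$, and the box directly above it neither belongs to $\lambda$ nor holds a smaller letter. The arrays without violations are precisely the increasing tableaux of the skew shapes $\nu/\lambda$. By Lemma \ref{lem:alt}, they contribute $V\sum_\nu\tG_\nu S_{\nu/\lambda}$ to \eqref{eq:expand}. As $V$ is not a zero divisor, it remains to show that the other arrays contribute zero.

The \emph{first violation} of such an array is the one with $a$ smallest and, subject to that, with $i$ largest. Given that it is $(a,i)$, write
\[
F_{i+1}=p\,a\,z,\qquad F_i=q\,z',
\]
where $p$ and $q$ consist of the letters less than $a$. Whether a letter $b$ in a given row is a violation depends only on the positions of the letters less than $b$. So we may replace $z$ by any increasing word in $[a+1,n]$, and $z'$ by any increasing word in $[a,n]$, and the first violation is still $(a,i)$. (Changing $z'$ may affect whether $(a,i-1)$ is a violation, which is why we took $i$ largest.) The arrays with violations thus fall into disjoint groups, in each of which $z$ and $z'$ vary freely and everything else is fixed.

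Consider one group. The letters less than $a$ have no violations, so they form an increasing skew tableau. Hence $\lambda_i+|q|\ge\lambda_{i+1}+|p|$. The violation $(a,i)$ gives the opposite inequality, so both sides equal the same number $k$. Thus $p$ and $q$ both end in column $k$, and each letter of $q$ lies directly above a larger letter of $p$. By Lemma \ref{lem:pass},
\[
F_{i+1}F_i=p\,az\,q\,z'\equiv pq\;az\,z'.
\]
Summing $x^{\nu(F)}\rho\,u_{F_m\cdots F_1}$ over the group therefore gives
\[
f\cdot u_{F_m\cdots F_{i+2}\,pq}\cdot\Bigl[(1+x_{i+1})\,u_a\,A_{[a+1,n]}(x_{i+1})\,A_{[a,n]}(x_i)\Bigr]\cdot u_{F_{i-1}\cdots F_1},
\]
where $f$ is $(x_ix_{i+1})^{k+m-i}\bigl((1+x_i)(1+x_{i+1})\bigr)^{i-1}$ times a polynomial in the remaining variables. Since $u_a^2=u_a$, we have $(1+x_{i+1})u_a=u_a(1+x_{i+1}u_a)$, and the bracket equals
\[
u_a\,A_{[a,n]}(x_{i+1})\,A_{[a,n]}(x_i).
\]
By Lemma \ref{lem:commute}, the sum over the group is symmetric in $x_i$ and $x_{i+1}$, so $\Alt$ annihilates it.
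\end{proof}

\begin{example}
Let $m=2$ and $\lambda=(2,1)$. The array
\[
\begin{ytableau}{}&{}&1&5\\{}&1&3&4&6\end{ytableau}
\]
has violations $(4,1)$ and $(6,1)$, of which $(4,1)$ is first. Here $p=13$, $q=1$, $z=6$, $z'=5$ and $k=3$. Its group contributes
\[
\Alt\bigl((x_1x_2)^4\,u_{131}\,u_4\,A_{[4,n]}(x_2)A_{[4,n]}(x_1)\bigr)=0.
\]
\end{example}

Taking $\lambda=\emptyset$ gives a Cauchy identity.

\begin{corollary}\label{cor:cauchy}
We have $\Omega(x_1,\ldots,x_m)=\sum_\mu\tG_\mu S_\mu$.
\end{corollary}

\section{The Littlewood-Richardson rules}\label{sec:LR}

Let $T$ be a URT, and take $n$ at least as large as its entries. For $X\in\KK$, let $\langle X\rangle$ be the coefficient of the basis element $u_{\row(T)}$ in $X$, and extend this linearly over the commuting variables. By the definition of a URT and by Corollary \ref{cor:urt},
\begin{align}
\langle S_\kappa\rangle&=\begin{cases}1&\text{if $\kappa$ is the shape of $T$},\\0&\text{for every other partition $\kappa$},\end{cases}\label{eq:straight}\\
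\langle S_\theta\rangle&=\#\{R\text{ increasing of skew shape }\theta: P(\row(R))=T\}.\label{eq:skew}
\end{align}

A tableau with entries at most $n$ has at most $n$ boxes in each row and column, so all sums below are finite. Since $\tG_\nu(x_1,\ldots,x_m)=0$ when $\nu$ has more than $m$ rows, the sums may be taken over all partitions, independently of $m$. It therefore suffices to work with finitely many variables, for every large $m$. Finally, $G_\lambda(x)=(-1)^{|\lambda|}\tG_\lambda(-x)$, so negating the variables in an identity for the $\tG_\lambda$ produces the signs $(-1)^{|\nu|-|\lambda|-|\mu|}$.

\subsection{The rule for the product}

\begin{theorem}\label{thm:LR}
For any partition $\lambda$ and any URT $T$ of shape $\mu$,
\[
G_\lambda G_\mu=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}c_{\lambda,\mu}^\nu G_\nu,
\]
where $c_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\nu/\lambda$ with $P(\row(R))=T$.
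\end{theorem}

\begin{proof}
Corollary \ref{cor:cauchy} and \eqref{eq:straight} give $\langle\Omega\rangle=\tG_\mu$. By Theorem \ref{thm:main} and \eqref{eq:skew},
\[
\tG_\lambda\tG_\mu=\langle\tG_\lambda\,\Omega\rangle=\sum_\nu\langle S_{\nu/\lambda}\rangle\,\tG_\nu=\sum_\nu c_{\lambda,\mu}^\nu\tG_\nu.\qedhere
\]
\end{proof}

\begin{example}
Take $\lambda=(1)$, and let $T$ be the one-row tableau $12$. The tableaux $R$ are
\[
\begin{ytableau}{}&1&2\end{ytableau}\qquad\quad
\begin{ytableau}{}&2\\1\end{ytableau}\qquad\quad
\begin{ytableau}{}&1&2\\1\end{ytableau}
\]
and so $G_{(1)}G_{(2)}=G_{(3)}+G_{(2,1)}-G_{(3,1)}$.
\end{example}

\subsection{The rule for the coproduct}

\begin{theorem}\label{thm:dualLR}
For any URT $T$ of shape $\nu$,
\[
\Delta(G_\nu)=\sum_{\lambda,\mu}(-1)^{|\nu|-|\lambda|-|\mu|}d_{\lambda,\mu}^\nu\,G_\lambda\otimes G_\mu,
\]
where $d_{\lambda,\mu}^\nu$ counts the increasing tableaux $R$ of shape $\lambda\oplus\mu$ with $P(\row(R))=T$.
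\end{theorem}

\begin{proof}
Let $\mathbf x=(x_1,\ldots,x_m)$ and $\mathbf y=(y_1,\ldots,y_m)$. By Lemma \ref{lem:commute}, $\Omega(\mathbf x,\mathbf y)=\Omega(\mathbf x)\Omega(\mathbf y)$. A tableau of shape $\lambda\oplus\mu$ is a pair of tableaux of shapes $\lambda$ and $\mu$, read in that order, so $S_\lambda S_\mu=S_{\lambda\oplus\mu}$. Applying Corollary \ref{cor:cauchy} to each of the three products $\Omega$, and using \eqref{eq:straight} and \eqref{eq:skew}, we get
\[
\tG_\nu(\mathbf x,\mathbf y)=\langle\Omega(\mathbf x)\Omega(\mathbf y)\rangle=\sum_{\lambda,\mu}\langle S_{\lambda\oplus\mu}\rangle\,\tG_\lambda(\mathbf x)\tG_\mu(\mathbf y)=\sum_{\lambda,\mu}d_{\lambda,\mu}^\nu\,\tG_\lambda(\mathbf x)\tG_\mu(\mathbf y).\qedhere
\]
\end{proof}

\begin{example}
For the one-row tableau $T=12$, the two pieces of $R$ have reading words $(\emptyset,12)$, $(1,2)$, $(12,\emptyset)$, $(1,12)$ or $(12,2)$. Hence
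\[
\Delta(G_{(2)})=1\otimes G_{(2)}+G_{(1)}\otimes G_{(1)}+G_{(2)}\otimes1-G_{(1)}\otimes G_{(2)}-G_{(2)}\otimes G_{(1)}.
\]
\end{example}

\begin{remark}
Corollary \ref{cor:cauchy} also gives the formula of \cite{PP} for the image of an arbitrary $K$-Knuth class $C$ in symmetric functions. Idempotence gives $(1-xu_a)^{-1}=1+\frac{x}{1-x}u_a$, so $A\bigl(\frac{x}{1-x}\bigr)$ is the generating function of weakly increasing words. Substitute $x_i/(1-x_i)$ for $x_i$ and take the coefficient of $C$. The left side becomes the sum, over $w\in C$, of the fundamental quasisymmetric function indexed by the descents of $w$. The right side becomes the sum of the weak stable Grothendieck polynomials $J_\mu=\tG_\mu\bigl(\frac{x_1}{1-x_1},\frac{x_2}{1-x_2},\ldots\bigr)$, with one term for each increasing tableau of straight shape $\mu$ whose reading word lies in $C$.
\end{remark}

\end{document}
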